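\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ass}[Th]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\up}{\underline{p}}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy of Random Walks on Regular Languages]{A Short Proof of Existence and Analyticity of the Entropy of Random Walks on Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J10; Secondary: 28D20}
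\keywords{random walks, regular languages, entropy, hidden Markov chains, analyticity}

\begin{abstract}
Gilch showed that the asymptotic entropy of a transient, weakly symmetric and suffix-irreducible random walk on a regular language exists, is given by a hidden Markov chain, and depends real-analytically on the transition probabilities. We give a short, self-contained proof of these results. The proof also yields almost sure convergence of $-\frac1n\log\pi_n(X_n)$, which Gilch left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\calA$. We study a transient Markov chain $(X_n)_{n\geq0}$ on the finite words over $\calA$ which starts at the empty word and, in each step, rewrites the last two letters with probabilities depending on these letters only. Write $\pi_n$ for the law of $X_n$. The \emph{asymptotic entropy}, a notion due to Avez \cite{avez}, is the limit $h$ of $-\frac1n\E[\log\pi_n(X_n)]$. On a group this limit exists by subadditivity, but that argument is not available here. Under two natural assumptions, Gilch \cite{gilch16} proved that $h$ exists, gave a formula for it, and proved that it is real-analytic in the transition probabilities. Our purpose is to give a short proof of these theorems. We obtain at the same time that $-\frac1n\log\pi_n(X_n)\to h$ almost surely, which is stated as an open question in \cite{gilch16}.

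Let us recall the earlier work. Chains of this kind were studied by Malyshev \cite{malyshev} and Lalley \cite{lalley}, and formulas for their rate of escape $\ell$ are in \cite{gilch08}. For random walks on groups, analyticity of the entropy is due to Ledrappier \cite{ledrappier} for free groups and to Gou\"ezel \cite{gouezel} for hyperbolic groups. For regular languages, the only proof known to us is the original one. It covers every cone by subcones of all types, follows the walk through these coverings, and determines the decay of the Green function along the walk. Then, as in \cite{gilch11}, it passes from the Green function to $\pi_n$ by Cauchy estimates, which rest on an adaptation of a result of Lalley. For analyticity it constructs a second, modified chain, in order to apply a theorem of Han and Marcus \cite{hanmarcus}.

Three observations shorten the argument.
\begin{enumerate}
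\item It is enough to follow the walk one letter at a time. By weak symmetry, two states of the resulting finite chain which define the same cone have the same possible successors. This property replaces both the special coverings and the modified chain.
\item Two random words at distance $o(n)$ carry the same information up to $o(n)$. So $X_n$ can be compared directly with the cone of level $\ell n$ in which the walk ends up, and the Green function is not needed.
\item The one exponential estimate we require comes from an explicit Lyapunov function.
\end{enumerate}
Apart from textbook facts on finite Markov chains, entropy and holomorphic functions, we quote only the Shannon--McMillan--Breiman theorem.

Several ingredients are borrowed. Cones and last entry times are used as in Nagnibeda and Woess \cite{nw} and Gilch \cite{gilch08,gilch16}. The principle that entropy is speed times information per letter of the limit point is known on trees from Lyons, Pemantle and Peres \cite{lpp} and Kaimanovich \cite{kaimanovich}. Lemma \ref{lem:compare} is a variant of the likelihood ratio argument of Algoet and Cover \cite{ac}. Proposition \ref{prop:analytic} follows the complex contraction scheme of Han and Marcus \cite{hanmarcus}, which goes back to Peres \cite{peres}. We run it backwards in time and in logarithmic coordinates, where it is short enough to be given in full.

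Section \ref{sec:def} states the results. Sections \ref{sec:genfun} and \ref{sec:cones} treat generating functions and cones, and Section \ref{sec:entry} introduces the hidden Markov chain. Existence of the entropy is proved in Section \ref{sec:existence}, Gilch's form of the formula is recovered in Section \ref{sec:calculation}, and analyticity is proved in Section \ref{sec:analytic}.

\section{Random Walks on Regular Languages}\label{sec:def}

\subsection{Definitions}
Let $\calA^\ast$ be the set of finite words over $\calA$ and $o$ the empty word. We write $|w|$ for the length of $w$ and, if $|w|\geq2$, $[w]$ for its last two letters. A \emph{random walk on a regular language} is a Markov chain on $\calA^\ast$ with $X_0=o$ whose possible transitions are
\begin{align*}
\Prob[X_{n+1}=vy\mid X_n=vs]&=p(s,y) &&(v\in\calA^\ast,\ s\in\calA^2,\ 1\leq|y|\leq3),\\
\Prob[X_{n+1}=y\mid X_n=u]&=p(u,y) &&(|u|\leq1,\ |y|\leq|u|+1).
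\end{align*}
These finitely many numbers form the parameter vector $\up$. We also write $p(u,u')$ for the transition probability between arbitrary words, so that
\begin{equation}\label{eq:shift}
p(vu,vu')=p(u,u')\qquad\text{whenever }|u|\geq2.
\end{equation}
The law of the walk started at $w$ is $\Prob_w$. A \emph{path} is a sequence of words whose steps have positive probability. Let $\calL$ be the set of words which can be reached from $o$, and let $\calB=\{[w]: w\in\calL,\ |w|\geq2\}$.

\begin{Ass}[Weak symmetry]\label{ass:weak}
If $u\in\calL$ and $p(u,u')>0$, then $p(u',u)>0$.
\end{Ass}

\begin{Ass}[Suffix-irreducibility]\label{ass:suffix}
For all $s,t\in\calB$, some path through words of length at least $2$ leads from $s$ to a word ending in $t$.
\end{Ass}

In \cite{gilch16} the first condition is imposed for all $u\in\calA^\ast$ and the second for all $t\in\calA^2$, so the hypotheses there imply ours. Both conditions depend only on the support of $\up$. Throughout, we assume that they hold and that the walk is transient. The walk is irreducible on $\calL$ by weak symmetry. Hence $|X_n|\to\infty$ almost surely, from every starting point in $\calL$.

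\subsection{Main Results}
Below, $\ell=\lim|X_n|/n$ is the rate of escape, and $H(\ZZ)$ is the entropy rate of the hidden Markov chain of Section \ref{sec:entry}. The constants $H(\Y)$ and $\lambda$ are those of \cite{gilch16}; their definition is recalled in Section \ref{sec:calculation}.

\begin{Th}\label{th:existence}
For a transient random walk on a regular language satisfying Assumptions \ref{ass:weak} and \ref{ass:suffix}, the asymptotic entropy exists and
$$
h=\ell\cdot H(\ZZ)=\frac{\ell\cdot H(\Y)}{\lambda}.
$$
Moreover, $-\frac1n\log\pi_n(X_n)\to h$ almost surely and in $L_1$.
\end{Th}

\begin{Th}\label{th:analytic}
Under the same hypotheses, $h$ is a real-analytic function of $\up$ among the transient walks with a given support.
\end{Th}

Define the Greenian distance from $o$ by $d_{\mathrm{Green}}(o,w)=-\log\Prob[\exists n: X_n=w]$. The following consequence is also in \cite{gilch16}; for groups, see \cite{bp,bhm}.

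\begin{Cor}\label{cor:green}
Almost surely, $\frac1n d_{\mathrm{Green}}(o,X_n)\to h$.
\end{Cor}

\section{Generating Functions}\label{sec:genfun}

For $s\in\calB$ put $\xi(s)=\Prob_s[\,|X_n|\geq2\text{ for all }n]$. By \eqref{eq:shift}, this is also the probability that the walk started at a word $vs$ never becomes shorter than $vs$.

\begin{Lemma}\label{lem:escape}
We have $\xi(s)>0$ for all $s\in\calB$. There are $c<\infty$ and $\rho<1$ such that, for all $w\in\calL$ and $k,n\geq0$,
$$
\sum_{j\geq0}\Prob_w[\,|X_j|=k]\leq c,\qquad \Prob_w[\,|X_n|\leq|w|\,]\leq c\rho^n.
$$
\end{Lemma}

\begin{proof}
The walk from $o$ pays a last visit to length $2$, so $\xi(t)>0$ for some $t\in\calB$. By Assumption \ref{ass:suffix}, $\xi(s)>0$ for every $s\in\calB$. Fix $0<\delta<\min\xi$. There is an $m$ such that
$$
\Prob_w[\,|X_j|>|w|\text{ for all }j\geq m]\geq\delta\qquad\text{for all }w\in\calL.
$$
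Indeed, for $|w|\leq1$ this probability tends to $1$ as $m\to\infty$. For $|w|\geq2$, add the requirement that the walk never becomes shorter than $w$. The probability then depends only on $[w]$ and tends to $\xi([w])$.

On any trajectory there are at most $m$ times $n$ such that $|X_n|=k$ and $|X_j|>k$ for all $j\geq n+m$. By the Markov property, $\delta\sum_n\Prob_w[\,|X_n|=k]\leq m$, which is the first bound. Each descent by one from a length at least $2$ has probability at most $1-\delta$. The strong Markov property therefore improves the bound to
$$
\sum_{n\geq0}\Prob_w[\,|X_n|=k]\leq\frac m\delta\min\bigl\{1,(1-\delta)^{|w|-k-1}\bigr\}.
$$
Choose $\theta\in(1-\delta,1)$ and set $\Phi(w)=\sum_{n\geq0}\E_w[\theta^{|X_n|}]$. Multiplying the last display by $\theta^k$ and summing over $k$ gives $\theta^{|w|}\leq\Phi(w)\leq c\,\theta^{|w|}$, with a constant $c>m/\delta$ independent of $w$. With $\rho=1-1/c$ we get
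$$
\E_w[\Phi(X_1)]=\Phi(w)-\theta^{|w|}\leq\rho\,\Phi(w).
$$
Hence $\E_w[\theta^{|X_n|}]\leq\E_w[\Phi(X_n)]\leq c\rho^n\theta^{|w|}$, and Markov's inequality gives the second bound.
\end{proof}

For $s\in\calB$, $y\in\calA\cup\calA^3$ and $n\geq1$ define
$$
L_n(s,y)=\Prob_s\bigl[\,|X_j|\geq2\text{ for all }j<n,\ |X_{n-1}|=2,\ X_n=y\bigr],
$$
and put $L=\sum_nL_n$ and $L'=\sum_n nL_n$. Note that $\xi(s)=1-\sum_{y\in\calA}L(s,y)$.

\begin{Lemma}\label{lem:holomorphic}
Let $\up_0$ describe a transient walk. As functions of the parameters in the support of $\up_0$, the quantities $L$, $L'$ and $\xi$ are finite and extend holomorphically to a complex neighbourhood of $\up_0$. All walks with the same support and with parameters close to $\up_0$ are transient.
\end{Lemma}

\begin{proof}
Each $L_n(s,y)$ is a homogeneous polynomial of degree $n$ in the parameters, with non-negative coefficients. At $\up_0$ it is at most $c\rho^{n-1}$, by \eqref{eq:shift} and Lemma \ref{lem:escape} applied to a word $vs\in\calL$. So for $1<r<1/\rho$ the series $L$ and $L'$ converge uniformly on the polydisc in which each parameter has modulus less than $r$ times its value at $\up_0$. In particular $\xi$ stays positive near $\up_0$, which implies transience.
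\end{proof}

\section{Cones}\label{sec:cones}

Let $w$ be a word with $[w]\in\calB$. The \emph{cone} $C(w)$ consists of the words which can be reached from $w$ by a path through words of length at least $|w|$. We call $|w|$ its \emph{level}. If $w'\in C(w)$, then $[w']\in\calB$ and $C(w')\subseteq C(w)$. By \eqref{eq:shift},
\begin{equation}\label{eq:cone}
C(vs)=vC(s)\qquad(v\in\calA^\ast,\ s\in\calB).
\end{equation}

\begin{Lemma}\label{lem:cones}
Two cones of the same level are equal or disjoint.
\end{Lemma}

\begin{proof}
Every path inside a cone $C(vs)$ can be reversed. If $vs\in\calL$, this is weak symmetry, and by \eqref{eq:shift} it does not depend on $v$. So if $C(w)$ meets $C(w')$ and $|w|=|w'|$, then each of $w,w'$ lies in the cone of the other.
\end{proof}

\section{Last Entry Times}\label{sec:entry}

\subsection{The Last Entry Chain}
For $k\geq2$ let $\e k=\min\{n: |X_j|\geq k\text{ for all }j\geq n\}$. At time $\e k$ the length increases from $k-1$ to $k$, and from then on the walk stays in the cone $C_k:=C(X_{\e k})$. For $k\geq3$ let $\bS_k$ be the word formed by the last three letters of $X_{\e k}$. It lies in
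$$
\calS=\{y\in\calA^3: p(t,y)>0\text{ for some }t\in\calB\}.
$$
Every $y\in\calS$ occurs with positive probability: the walk may reach a word $vt$ with $p(t,y)>0$, step to $vy$, and never become shorter again.

\begin{Prop}\label{prop:chain}
The process $(\bS_k)_{k\geq3}$ is an irreducible Markov chain on $\calS$ with transition matrix $Q$ given by
\begin{equation}\label{eq:q}
q(x,y)=L([x],y)\,\frac{\xi([y])}{\xi([x])}.
\end{equation}
If $C(x)=C(x')$, then the rows $x$ and $x'$ of $Q$ have the same support. Almost surely $\e k/k\to1/\ell$ and $|X_n|/n\to\ell$, where, with $\nu$ the invariant distribution of $Q$,
\begin{equation}\label{eq:ell}
\frac1\ell=\sum_{x,y\in\calS}\nu(x)\,L'([x],y)\,\frac{\xi([y])}{\xi([x])}\in[1,\infty).
\end{equation}
\end{Prop}

\begin{proof}
Fix a path of $m$ steps from $o$ whose last step goes from length $k-1$ to a word $vs$ of length $k$, with $s\in\calB$. The walk follows this path and has $\e k=m$ if and only if it follows the path and never has length less than $k$ afterwards. Given this event, the future is therefore the walk from $s$, conditioned to keep length at least $2$, with $v$ prefixed. Thus, on $\{\bS_k=x\}$,
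\begin{equation}\label{eq:renewal}
\Prob\bigl[\bS_{k+1}=y,\ \e{k+1}-\e k=n\bigm|\e k,X_0,\dots,X_{\e k}\bigr]=L_n([x],y)\,\frac{\xi([y])}{\xi([x])}.
\end{equation}
Summing over $n$ gives the Markov property and \eqref{eq:q}.

Since $\xi>0$, we have $q(x,y)>0$ exactly when $p(t,y)>0$ for some two-letter word $t\in C([x])$. By \eqref{eq:cone}, $C(x)$ determines $C([x])$. This proves the claim about rows.

Given $x,y\in\calS$, choose $t\in\calB$ with $p(t,y)>0$. Assumption \ref{ass:suffix} provides a path in $C([x])$ from $[x]$ to some word $vt$, and we extend it by the step to $vy$. Cutting this path at its last entries into the lengths $3,\dots,|vy|$ gives a sequence of transitions from $x$ to $y$ with $q>0$. So $Q$ is irreducible.

By \eqref{eq:renewal}, the increments $\e{k+1}-\e k$ which follow the successive visits of $(\bS_k)$ to a state $x$ are i.i.d., and these visits have frequency $\nu(x)$. The law of large numbers gives $\e k/k\to1/\ell$ with $\ell$ as in \eqref{eq:ell}. Finally, for $k=\lfloor\ell n\rfloor$ we have $\bigl||X_n|-k\bigr|\leq|n-\e k|=o(n)$.
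\end{proof}

\subsection{The Hidden Markov Chain and its Entropy}
Put
$$
\ZZ_k=C(\bS_k).
$$
We partition $\calS$ into \emph{blocks} of states with the same cone, and identify $\ZZ_k$ with the block of $\bS_k$. Let $q_\ast$ be the smallest positive entry of $Q$. The claim about rows in Proposition \ref{prop:chain} gives the key inequality
\begin{equation}\label{eq:rows}
q(x,y)\geq q_\ast\,q(x',y)\qquad\text{for $x,x'$ in the same block and all }y\in\calS.
\end{equation}

\begin{Lemma}\label{lem:coding}
The cone $C_k$ and the sequence $(\ZZ_3,\dots,\ZZ_k)$ determine each other.
\end{Lemma}

\begin{proof}
Write $X_{\e j}=v_j\bS_j$, so that $C_j=v_j\ZZ_j$ by \eqref{eq:cone}. All words of $\ZZ_j$ begin with the same letter, and $v_{j+1}$ is $v_j$ followed by this letter. As $v_3=o$, the sequence determines $C_k$. Conversely, for $j\leq k$ the cone $C_j$ is the only cone of level $j$ containing $C_k$, by Lemma \ref{lem:cones}. Erasing the first $j-3$ letters of its words gives $\ZZ_j$.
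\end{proof}

Now consider the chain with matrix $Q$ and an arbitrary initial distribution $\mu$, indexed from time $1$. Let $P_\mu(a_1,\dots,a_k)$ be the probability that its first $k$ blocks are $a_1,\dots,a_k$. For $\mu=\nu$ the block process is stationary, and it is ergodic because $Q$ is irreducible. Every stationary ergodic process with finitely many values has an \emph{entropy rate}
\begin{equation}\label{eq:rate}
H(\ZZ)=\lim_{k\to\infty}\tfrac1kH(\ZZ_1,\dots,\ZZ_k)=\lim_{k\to\infty}H(\ZZ_0\mid\ZZ_1,\dots,\ZZ_k),
\end{equation}
where $H$ on the right denotes Shannon entropy. The Shannon--McMillan--Breiman theorem states that $-\frac1k\log P_\nu(\ZZ_1,\dots,\ZZ_k)\to H(\ZZ)$ almost surely; see \cite[Theorems 4.2.1 and 16.8.1]{ct}.

\begin{Lemma}\label{lem:smb}
For the chain started from any $\mu$, almost surely $-\frac1k\log P_\mu(\ZZ_1,\dots,\ZZ_k)\to H(\ZZ)$.
\end{Lemma}

\begin{proof}
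As $\nu>0$, almost sure statements for the stationary chain hold for this chain too. By \eqref{eq:rows}, the function
\begin{equation}\label{eq:beta}
\beta(x)=\Prob[\ZZ_2=a_2,\dots,\ZZ_k=a_k\mid\bS_1=x],\qquad x\in a_1,
\end{equation}
satisfies $\min\beta\geq q_\ast\max\beta$. Hence $q_\ast\,\mu(a_1)P_\nu\leq P_\mu\leq P_\nu/\min\nu$ at $(a_1,\dots,a_k)$, and the claim follows.
\end{proof}

\section{Existence of Entropy}\label{sec:existence}

Let $d$ be the distance in the tree on $\calA^\ast$ in which each word is joined to its one-letter extensions. One step of the walk covers distance at most $5$.

\begin{Lemma}\label{lem:compare}
Let $U_n$ and $V_n$ be random words on a common probability space, with laws $\mu_n$ and $\mu_n'$. If $d(U_n,V_n)=o(n)$ almost surely, then $\log\mu_n(U_n)-\log\mu_n'(V_n)=o(n)$ almost surely.
\end{Lemma}

\begin{proof}
With $\kappa=2(|\calA|+1)$ we have $\sum_u\kappa^{-d(u,v)}\leq2$ for every word $v$. Since $\Prob[U_n=u,V_n=v]\leq\mu_n(u)$,
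$$
\E\Bigl[\kappa^{-d(U_n,V_n)}\,\frac{\mu_n'(V_n)}{\mu_n(U_n)}\Bigr]\leq\sum_{v}\mu_n'(v)\sum_u\kappa^{-d(u,v)}\leq2.
$$
By Markov's inequality and the Borel--Cantelli lemma, the variable in brackets is almost surely at most $n^2$ for all large $n$. Thus $\log\mu_n'(V_n)-\log\mu_n(U_n)\leq o(n)$. Now exchange the roles of $U_n$ and $V_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
For large $n$ let $k=\lfloor\ell n\rfloor$, and let $V_n$ be the alphabetically first word of length $k$ in $C_k$. Then $V_n$ and $C_k=C(V_n)$ determine each other. By Lemmas \ref{lem:coding} and \ref{lem:smb}, the law $\mu_n'$ of $V_n$ satisfies
$$
-\tfrac1n\log\mu_n'(V_n)\to\ell\cdot H(\ZZ)\quad\text{almost surely}.
$$
The words $V_n$ and $X_{\e k}$ differ at most in their last two letters. So, by Proposition \ref{prop:chain},
$$
d(X_n,V_n)\leq5\,|n-\e k|+4=o(n)\quad\text{almost surely}.
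$$
Lemma \ref{lem:compare} now gives $-\frac1n\log\pi_n(X_n)\to\ell\cdot H(\ZZ)$ almost surely. These variables lie between $0$ and $-\log p_\ast$, where $p_\ast$ is the smallest positive entry of $\up$. Hence they also converge in $L_1$, and $h=\ell\cdot H(\ZZ)$. The second expression for $h$ follows from Proposition \ref{prop:coverings} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
Let $\varphi(w)=\Prob[\exists j:X_j=w]$. Then $\varphi\geq\pi_n$, and by Lemma \ref{lem:escape}
$$
\E\Bigl[\frac{\varphi(X_n)}{\pi_n(X_n)}\Bigr]\leq\sum_{|w|\leq n}\varphi(w)\leq c(n+1).
$$
By Borel--Cantelli, almost surely $\pi_n(X_n)\leq\varphi(X_n)\leq n^3\pi_n(X_n)$ for all large $n$. Apply Theorem \ref{th:existence}.
\end{proof}

\section{Calculation of the Entropy via Coverings}\label{sec:calculation}

This section only translates $h=\ell\cdot H(\ZZ)$ into the notation of \cite{gilch16}; it is not used elsewhere.

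A \emph{covering} of a cone, or of $\calL$, is a finite family of pairwise disjoint cones, properly contained in it, whose union misses only finitely many of its words. Fix a covering of $\calL$ and one of each \emph{cone type} $C(s)$, $s\in\calB$. Transport the latter to the cones $vC(s)$ by prefixing $v$. Gilch makes a particular choice of coverings, but we allow any.

The walk settles successively in cones $D_0\supset D_1\supset\cdots$, where $D_0$ belongs to the covering of $\calL$ and $D_{j+1}$ to the covering of $D_j$. If $N_j$ is the level of $D_j$, then $D_j=C_{N_j}$. For $j\geq1$ let $\W_j$ be the word $X_{\e{N_j}}$ with its first $N_{j-1}-2$ letters erased, and let
$$
\Y_j=\bigl(C([\W_j]),\,C(\W_{j+1})\bigr).
$$
So $\Y_j$ records the type of $D_j$ and the position of $D_{j+1}$ in it. Each $N_j$, $j\geq1$, is a stopping time for $(\bS_k)$, and $\bS_{N_j}$ consists of the last three letters of $\W_j$. Hence $(\W_j)$ is a Markov chain with finitely many states. Start it from an invariant distribution. Then $H(\Y)$ is the entropy rate of $(\Y_j)$, and $\lambda=\E[\,|\W_1|-2]\geq1$.

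\begin{Prop}\label{prop:coverings}
We have $H(\Y)=\lambda\cdot H(\ZZ)$.
\end{Prop}

\begin{proof}
Condition on $\W_1$. The later $\W_j$ are then read off from a chain $\bS_0,\bS_1,\dots$ with matrix $Q$, started at the word $x$ formed by the last three letters of $\W_1$. To produce $\W_2,\dots,\W_{j+1}$ this chain makes $M_j=\sum_{i=2}^{j+1}(|\W_i|-2)$ steps, and $j\leq M_j\leq Kj$ for a constant $K$.

As in Lemma \ref{lem:coding}, the sequences $(\Y_1,\dots,\Y_j)$ and $(\ZZ_0,\dots,\ZZ_{M_j})$ both encode the position of $D_{j+1}$ in $D_1$, and $M_j$ is a stopping time for $(\ZZ_k)$. So the observed value of $(\Y_1,\dots,\Y_j)$ has conditional probability $P_{\delta_x}(\ZZ_0,\dots,\ZZ_{M_j})$. The negative logarithm of this probability is $M_jH(\ZZ)+o(j)$ almost surely by Lemma \ref{lem:smb}, and it lies in $[0,-Kj\log q_\ast]$. Taking expectations and using dominated convergence,
$$
H(\Y_1,\dots,\Y_j\mid\W_1)=\E[M_j]\,H(\ZZ)+o(j)=j\lambda H(\ZZ)+o(j).
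$$
Dropping the conditioning changes the left side by at most $H(\W_1)<\infty$.
\end{proof}

\section{Analyticity of Entropy}\label{sec:analytic}

\subsection{Analyticity of the Entropy Rate}
Let $Q_0$ be an irreducible stochastic matrix on $\calS$ which satisfies \eqref{eq:rows}, with $q_\ast$ its smallest positive entry. We let $Q$ vary in the space of complex matrices vanishing outside the support of $Q_0$. For stochastic $Q$ near $Q_0$, the invariant distribution is $\nu=\mathbf 1^{\!\top}(I-Q+\mathbf 1\mathbf 1^{\!\top})^{-1}$, the matrix being invertible by irreducibility. This formula extends $\nu$ holomorphically to a neighbourhood of $Q_0$.

\begin{Prop}\label{prop:analytic}
The entropy rate $H(\ZZ)$, as a function of the stochastic matrix $Q$, extends holomorphically to a neighbourhood of $Q_0$.
\end{Prop}

\begin{proof}
\emph{Step 1: a series for $H(\ZZ)$.}
For blocks $a,b$ write $a\to b$ if some column $y\in b$ of $Q_0$ is positive on $a$. By \eqref{eq:rows}, the block sequences of positive probability are exactly those of the form $a_0\to\dots\to a_n$. Choose a state $x_a$ in each block $a$, and consider the normed space
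$$
E_a=\{u\in\mathbb C^a:u(x_a)=0\},\qquad\|u\|=\max_{x,x'\in a}|u(x)-u(x')|.
$$
For $a\to b$, $u\in E_b$ and $x\in a$ put $T_u(x)=\sum_{y\in b}q(x,y)e^{u(y)}$. Define $F_{ab}(u)\in E_a$ and $f_{ab}(u)\in\mathbb C$ by
$$
F_{ab}(u)(x)=\log\frac{T_u(x)}{T_u(x_a)},\qquad
f_{ab}(u)=\log\frac{\sum_{x\in a}\nu(x)T_u(x)}{\sum_{y\in b}\nu(y)e^{u(y)}},
$$
using the principal branch. For $Q=Q_0$ and real $u$ all numerators and denominators are positive, so both maps are holomorphic in $(Q,u)$ near such points. Set $g(a_0)=0$ and
$$
g(a_0,\dots,a_n)=f_{a_0a_1}\circ F_{a_1a_2}\circ\dots\circ F_{a_{n-1}a_n}(0)\qquad(n\geq1).
$$
Let $Q$ be stochastic and near $Q_0$. By induction, the argument of $f_{a_0a_1}$ here is $\log(\beta/\beta(x_{a_1}))$, with $\beta$ as in \eqref{eq:beta} for $k=n$. Hence $g(a_0,\dots,a_n)=\log\bigl(P_\nu(a_0,\dots,a_n)/P_\nu(a_1,\dots,a_n)\bigr)$. Writing the last limit in \eqref{eq:rate} as a telescoping sum, we obtain
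\begin{equation}\label{eq:series}
H(\ZZ)=-\sum_{n\geq1}\ \sum_{a_0\to\dots\to a_n}P_\nu(a_0,\dots,a_n)\bigl(g(a_0,\dots,a_n)-g(a_0,\dots,a_{n-1})\bigr).
\end{equation}
We show that this series converges uniformly on a complex neighbourhood of $Q_0$.

\emph{Step 2: contraction at $Q_0$.}
Let $\Delta=-\log q_\ast$, and let $\Omega_a$ be the compact convex set of real $u\in E_a$ with $\|u\|\leq\Delta$. By \eqref{eq:rows}, $F_{ab}$ maps $\Omega_b$ into $\Omega_a$. At a real point $u$, its derivative sends $v\in E_b$ to $Jv-(Jv)(x_a)$, where $J(x,y)=q(x,y)e^{u(y)}/T_u(x)$ is a stochastic matrix with a positive column. In
$$
(Jv)(x)-(Jv)(x')=\sum_{y,y'\in b}J(x,y)J(x',y')\bigl(v(y)-v(y')\bigr)
$$
the weights sum to $1$, while the terms with $y=y'$ vanish and have positive total weight. So the derivative has norm less than $1$, as an operator between the complex spaces $E_b$ and $E_a$.

\emph{Step 3: contraction near $Q_0$.}
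Write $\Omega_b^\eta$ for the open $\eta$-neighbourhood of $\Omega_b$ in $E_b$. By compactness there are $\sigma<1$, $M<\infty$, $\eta>0$ and a neighbourhood $U$ of $Q_0$ such that all $F_{ab}$ and $f_{ab}$ are holomorphic on $U\times\Omega_b^\eta$, with $u$-derivatives of norm at most $\sigma$ and $M$ respectively. As $\Omega_b^\eta$ is convex, $\sigma$ and $M$ are Lipschitz constants on it.

Shrink $U$ so that, for $u\in\Omega_b$ and $Q\in U$, the point $F_{ab}(u)$ is within $(1-\sigma)\eta$ of its value at $Q_0$. Since $\sigma\eta+(1-\sigma)\eta=\eta$, the map $F_{ab}$ then sends $\Omega_b^\eta$ into $\Omega_a^\eta$ for every $Q\in U$. Therefore every $g(a_0,\dots,a_n)$ is holomorphic on $U$. For $n\geq2$, the two values of $g$ in \eqref{eq:series} come from applying the same maps to $F_{a_{n-1}a_n}(0)$ and to $0$. Thus
$$
|g(a_0,\dots,a_n)-g(a_0,\dots,a_{n-1})|\leq M\sigma^{n-2}(\Delta+\eta)\qquad\text{on }U.
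$$

\emph{Step 4: summation.}
Fix $1<r<1/\sigma$. Shrink $U$ again so that each entry of $Q$ and of $\nu$ has modulus at most $r$ times its value at $Q_0$. The quantity $P_\nu(a_0,\dots,a_n)$ is the sum of the products $\nu(x_0)q(x_0,x_1)\cdots q(x_{n-1},x_n)$ over $x_i\in a_i$. So it is holomorphic on $U$, and
$$
\sum_{a_0\to\dots\to a_n}|P_\nu(a_0,\dots,a_n)|\leq r^{n+1}.
$$
The $n$-th term of \eqref{eq:series} is therefore holomorphic and $O((r\sigma)^n)$, uniformly on $U$. Hence the sum is holomorphic on $U$.
\end{proof}

\subsection{Proof of Theorem \ref{th:analytic}}
Let $\up_0$ describe a transient walk. The set $\calS$, its blocks and the support of $Q$ depend only on the support of $\up_0$. By Lemma \ref{lem:holomorphic} and \eqref{eq:q}, the matrix $Q$ extends holomorphically in $\up$ near $\up_0$, and its entries outside that support vanish identically. Hence $\nu$ extends holomorphically, and so does $\ell$, by \eqref{eq:ell}. By Proposition \ref{prop:analytic} the same is true of $H(\ZZ)$. Thus $h=\ell\cdot H(\ZZ)$ is, near $\up_0$, the restriction of a holomorphic function.\qed

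\end{document}
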